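\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof for the generalized Tur\'an number\\ of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Longbrake and Yepremyan proved that, for $s\in\{2,3\}$, $s<a\leq b$ and large $t$, the largest number of copies of $K_{a,b}$ in an $n$-vertex $K_{s,t}$-free graph is $\Theta(n^s)$. We give a short elementary proof. Our graphs are defined by one equation over a finite field, and the analysis uses only interpolation and root counting for polynomials in one variable.

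The proof works for all $t>b$, which is best possible. In particular, it covers $\ex(n,K_{4,4},K_{3,5})$, a case left open by earlier work.
\end{abstract}

\section{Introduction}

Tur\'an-type problems ask how much a graph can contain when a given subgraph is forbidden. Following Alon and Shikhelman \cite{AS}, we write $\ex(n,F,H)$ for the largest number of copies of $F$ in an $n$-vertex graph with no subgraph isomorphic to $H$. This is the \emph{generalized Tur\'an number}; the classical one counts edges, that is, copies of $F=K_2$.

This note concerns $\ex(n,K_{a,b},K_{s,t})$, where $a\leq b$ and $2\leq s\leq t$. For $a\leq s$ and large $t$, its order of magnitude is known from \cite{AS,MYZ,GP}. For $a>s$, it is zero unless $t>b$, and a simple count shows that it is $O(n^s)$. Spiro (see \cite{JLY}) asked for the order of magnitude in the first such case, $\ex(n,K_{3,3},K_{2,t})$.

Janzer, Longbrake and Yepremyan \cite[Theorem 1.1]{JLY} showed that the bound $O(n^s)$ is tight when $s\in\{2,3\}$ and $t$ is large in terms of $b$. For $s=2$, Pohoata, Tidor and Yu \cite{PTY} independently obtained this with $t=b+1$, and Taranchuk \cite{Tar} gave an explicit construction for the case that $b$ is a prime power.

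For $s=3$ we know of three proofs, all based on incidences between points and hyperplanes in $\mathrm{PG}(5,q)$. The original one \cite{JLY} bounds the plane sections of a random point set using high moments and a consequence of the Lang--Weil estimate. It then applies a random projective transformation and deletes the vertices that are incident with exceptional planes. Hou, Hu and Wang \cite{HHW} keep the transformation and the deletion, but analyse the sections directly and reach $t\geq 2\max\{3,\lceil b/2\rceil\}+1$. Wang, Yang and Zhou \cite{WYZ} avoid the deletion through a well-chosen polarity and reach $t=b+1$ for $b\geq 5$. Their count of copies relies on a theorem of Andrade, Bary-Soroker and Rudnick \cite{ABR} on the joint factorization statistics of shifted polynomials.

We give a proof that needs none of these tools and works for every $t>b$.

\begin{theorem}\label{thm:main}
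Let $s\in\{2,3\}$ and $s<a\leq b<t$. Then
$$\ex(n,K_{a,b},K_{s,t})=\Theta_{t,b}(n^s).$$
\end{theorem}

This is the theorem of \cite{JLY} with the optimal threshold $t_0=b+1$. The case $s=3$, $a=b=4$, $t=5$ is not covered by the papers above and appears to be new.

Section \ref{sec:overview} explains the idea and what it owes to earlier work. Section \ref{sec:preliminaries} records two standard facts, with proofs, and Section \ref{sec:construction} contains the proof of Theorem \ref{thm:main}.

\section{Proof overview}\label{sec:overview}

Let $f$ and $g$ be independent random monic polynomials of degree $b$ over $\FF_q$. For $s=2$, we take two copies of $\FF_q^2$ and join $(x,z)$ in the first to $(u,w)$ in the second if
\begin{equation}\label{eq:two}
z+w=x\,g(u)+u\,f(x).
\end{equation}
Subtracting the equations of two vertices eliminates $w$ and leaves an equation of degree $b$ in $u$. This bounds the number of common neighbours. On the other hand, consider a set of vertices $(x,z)$ on which $f(x)$ and $z$ are given by two linear polynomials in $x$. Then both sides of \eqref{eq:two} are linear in $x$, so two conditions on $(u,w)$ ensure adjacency to the whole set, however large it is. There are $q^4$ pairs of linear polynomials, and each yields $\Omega_b(1)$ copies of $K_{a,b}$ on average.

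For $s=3$, we take two copies of $\FF_q^3$ and join $(x,y,z)$ in the first to $(u,v,w)$ in the second if
\begin{equation}\label{eq:three}
z+w=x\bigl(v^2+g(u)\bigr)+u\bigl(y^2+f(x)\bigr)+yv+x^2u^2.
\end{equation}
The argument is the same, with three quadratic polynomials in place of two linear ones.

Several ingredients come from earlier work. Like the graphs in \cite{JLY,PTY}, ours are point-hyperplane incidence graphs, although we never need that description. The use of quadratic coordinates to exclude degenerate triples is due to \cite{JLY}, and the use of random polynomials in Tur\'an problems goes back to \cite{BBK,Bukh}. The closest construction is that of Wang, Yang and Zhou \cite{WYZ}, whose points are $(x,y,z,x^2,y^2-\alpha z^2+f(x))$ with $\alpha$ a nonsquare. From them we take the univariate polynomial of degree $b$, the way the coordinates are paired, and the indexing of the copies by three quadratics. Adjacency rules of the form $z+w=\cdots$ are standard; see the survey \cite{LW}, and \cite{Tar} for their use in this problem.

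Two changes make the proof short. First, the point sets in \cite{JLY,HHW,WYZ} have no three points on a line, whereas ours, $\{(x,y,z,x^2,y^2+f(x))\}$, is a union of lines in the $z$-direction. These lines are harmless, because vertices that differ only in $z$ have no common neighbour. In return, we can eliminate $w$ by subtraction, and no classification of planes is needed. Second, we use independent polynomials on the two sides. The expected number of copies then factorizes, and interpolation suffices to compute it.

\section{Preliminaries}\label{sec:preliminaries}

We first recall the upper bound.

\begin{lemma}\label{lem:upper}
If $s\leq a\leq b$, then $\ex(n,K_{a,b},K_{s,t})\leq t^{a+b}n^s$.
\end{lemma}

\begin{proof}
In a $K_{s,t}$-free graph, any $s$ or more vertices have fewer than $t$ common neighbours. To specify a copy of $K_{a,b}$, choose $s$ vertices of its side of size $a$, in at most $n^s$ ways. There are then at most $t^b$ choices for the side of size $b$, and after that at most $t^a$ choices for the side of size $a$.
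\end{proof}

The next lemma is all that we need to know about random polynomials.

\begin{lemma}\label{lem:random}
Let $1\leq j\leq b\leq q$, let $h:\FF_q\to\FF_q$ be any function, and let $f$ be a uniformly random monic polynomial of degree $b$ over $\FF_q$. If $N$ is the number of $x\in\FF_q$ with $f(x)=h(x)$, then $\EE\binom{N}{j}\geq b^{-b}$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, evaluation at $j$ distinct points is a surjective linear map from the polynomials of degree less than $b$ to $\FF_q^j$. Hence $f$ agrees with $h$ on a given set of size $j$ with probability $q^{-j}$. So $\EE\binom{N}{j}=\binom{q}{j}q^{-j}\geq j^{-j}\geq b^{-b}$.
\end{proof}

\section{A construction of $K_{s,b+1}$-free graphs with many copies of $K_{a,b}$}\label{sec:construction}

The lower bound in Theorem \ref{thm:main} comes from the following statement.

\begin{theorem}\label{thm:construction}
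Let $s\in\{2,3\}$ and $s<a\leq b$, and let $q\geq b$ be a prime power with $q\equiv 3\pmod 4$. Then some $K_{s,b+1}$-free graph on $2q^s$ vertices has at least $\frac12 b^{-2b}q^{s^2}$ copies of $K_{a,b}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Lemma \ref{lem:upper}. For large $n$, let $q$ be the largest number of the form $3^{2m+1}$ with $2q^s\leq n$, so that $q^s=\Theta(n)$. Add $n-2q^s$ isolated vertices to the graph from Theorem \ref{thm:construction}. The result is $K_{s,t}$-free, as $t>b$, and it has $\Omega_b(n^s)$ copies of $K_{a,b}$.
\end{proof}

We now prove Theorem \ref{thm:construction}. Let $f$ and $g$ be independent, uniformly random monic polynomials of degree $b$ over $\FF_q$. Let $G$ be the bipartite graph whose parts $L$ and $R$ are copies of $\FF_q^s$, with edges given by \eqref{eq:two} if $s=2$ and by \eqref{eq:three} if $s=3$. Both equations are unchanged when we swap $L$ with $R$ and $f$ with $g$. It is therefore enough to show that
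\begin{enumerate}
\item[(i)] for every $f$ and $g$, any $s$ distinct vertices of $L$ have at most $b$ common neighbours;
\item[(ii)] the expected number of copies of $K_{a,b}$ in $G$ is at least $\frac12 b^{-2b}q^{s^2}$.
\end{enumerate}
For a polynomial $P\in\FF_q[T]$, we write $P_i$ for its coefficient of $T^i$.

\subsection{The case $s=2$}

\begin{proof}[Proof of (i)]
A common neighbour $(u,w)$ of distinct vertices $(x_1,z_1),(x_2,z_2)\in L$ is determined by $u$, and satisfies
$$(x_1-x_2)g(u)+\bigl(f(x_1)-f(x_2)\bigr)u=z_1-z_2.$$
This has no solution if $x_1=x_2$, and has degree $b$ in $u$ otherwise.
\end{proof}

\begin{proof}[Proof of (ii)]
For polynomials $B,C\in\FF_q[T]$ of degree at most $1$, put
\begin{align*}
U&=\{(x,C(x))\in L:\ f(x)=B(x)\},\\
W&=\{(u,w)\in R:\ C(T)+w=g(u)T+uB(T)\text{ in }\FF_q[T]\}.
\end{align*}
Setting $T=x$ shows that every vertex of $U$ is adjacent to every vertex of $W$. The identity defining $W$ says that $w=B_0u-C_0$ and $g(u)=C_1-B_1u$. So Lemma \ref{lem:random} applies to both $|U|$ and $|W|$. As $U$ depends only on $f$ and $W$ only on $g$, we get $\EE\bigl[\binom{|U|}{a}\binom{|W|}{b}\bigr]\geq b^{-2b}$.

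Any two vertices of $U$ determine $B$ and $C$. Hence the $q^4$ pairs $(B,C)$ give different copies of $K_{a,b}$, and the expected total is at least $b^{-2b}q^4$.
\end{proof}

\subsection{The case $s=3$}

Here $b\geq4$.

\begin{proof}[Proof of (i)]
Let $(x_i,y_i,z_i)$, $i=1,2,3$, be distinct vertices of $L$. We may assume that the points $(x_i,y_i)$ are distinct, since otherwise there is no common neighbour. A common neighbour $(u,v,w)$ is determined by $(u,v)$. Given $\lambda\in\FF_q^3$ with $\sum\lambda_i=0$, multiply the $i$th instance of \eqref{eq:three} by $\lambda_i$ and add. This eliminates $w$ and gives
\begin{equation}\label{eq:combination}
\Bigl(\sum\lambda_ix_i\Bigr)\bigl(v^2+g(u)\bigr)+\Bigl(\sum\lambda_iy_i\Bigr)v
=\sum\lambda_i\Bigl(z_i-\bigl(y_i^2+f(x_i)\bigr)u-x_i^2u^2\Bigr).
\end{equation}
The right-hand side is a polynomial in $u$ of degree at most $2$.

Suppose first that the points $(x_i,y_i)$ are not collinear. Then we can choose $\lambda$ to make $(\sum\lambda_ix_i,\sum\lambda_iy_i)$ equal to either $(0,1)$ or $(1,0)$. Thus there are polynomials $P,Q$ of degree at most $2$ such that every common neighbour satisfies
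$$v=P(u)\qquad\text{and}\qquad v^2+g(u)=Q(u).$$
So $u$ determines $v$, and $u$ is a root of $g+P^2-Q$. This polynomial has degree exactly $b$: its leading coefficient is $1$ if $b>4$, and is $1+P_2^2\neq0$ if $b=4$, because $-1$ is not a square in $\FF_q$. Hence there are at most $b$ common neighbours.

Now suppose that the points $(x_i,y_i)$ are collinear. Then we can choose $\lambda\neq0$ with $\sum\lambda_i=\sum\lambda_ix_i=\sum\lambda_iy_i=0$, so the left-hand side of \eqref{eq:combination} vanishes. The right-hand side is a nonzero polynomial, by the invertibility of Vandermonde matrices. Indeed, if the $x_i$ are distinct, then $\sum\lambda_ix_i^2\neq0$. If not, then the $x_i$ are all equal and the $y_i$ are distinct, so $\sum\lambda_i(y_i^2+f(x_i))=\sum\lambda_iy_i^2\neq0$. This leaves at most two values of $u$. For each of them, \eqref{eq:combination} with $\lambda=(1,-1,0)$ fixes the value of $(x_1-x_2)v^2+(y_1-y_2)v$, which leaves at most two values of $v$. Hence there are at most $4\leq b$ common neighbours.
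\end{proof}

\begin{proof}[Proof of (ii)]
For polynomials $A,B,C\in\FF_q[T]$ of degree at most $2$ with $A_2\neq0$, put
\begin{align*}
U&=\{(x,A(x),C(x))\in L:\ A(x)^2+f(x)=B(x)\},\\
W&=\{(u,v,w)\in R:\ C(T)+w=\bigl(v^2+g(u)\bigr)T+uB(T)+vA(T)+u^2T^2\text{ in }\FF_q[T]\}.
\end{align*}
Setting $T=x$ shows that every vertex of $U$ is adjacent to every vertex of $W$. Comparing the coefficients of $T^2$, $T^0$ and $T^1$, we see that the identity defining $W$ is equivalent to
$$v=\frac{C_2-B_2u-u^2}{A_2},\qquad w=B_0u+A_0v-C_0,\qquad g(u)=C_1-B_1u-A_1v-v^2.$$
The first two equations determine $v$ and $w$ from $u$. The third then reads $g(u)=h(u)$, for a function $h$ that depends only on $A,B,C$. So Lemma \ref{lem:random} applies to $|W|$, and it also applies to $|U|$, with the function $B-A^2$. As $U$ depends only on $f$ and $W$ only on $g$, we get $\EE\bigl[\binom{|U|}{a}\binom{|W|}{b}\bigr]\geq b^{-2b}$.

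Any three vertices $(x,y,z)$ of $U$ have distinct first coordinates, so they determine $A,B,C$ through $A(x)=y$, $B(x)=y^2+f(x)$ and $C(x)=z$. Hence the $(q-1)q^8$ triples $(A,B,C)$ give different copies of $K_{a,b}$, and the expected total is at least $b^{-2b}(q-1)q^8\geq\frac12b^{-2b}q^9$.
\end{proof}

This proves Theorem \ref{thm:construction}, and with it Theorem \ref{thm:main}.

\section{Concluding remarks}

The graph $G$ is $q^{s-1}$-regular. So for $s=3$ we also recover \cite[Theorem 4.1]{JLY}, which adds the requirement that the maximum degree be $O(n^{2/3})$. The condition $q\equiv3\pmod4$ was used only for $s=3$ and $b=4$.

Janzer, Longbrake and Yepremyan conjecture that $\ex(n,K_{a,b},K_{s,t})=\Theta(n^s)$ whenever $s<a\leq b$ and $t$ is large. Our argument does not reach $s\geq4$. Its direct analogue would need about $q^{s-1}$ points in $\FF_q^{2s-2}$ with no four on a plane, and the count of secant lines in \cite[Section 6]{JLY} shows that such a set has only $O(q^{s-3/2})$ points.

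\end{document}
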